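\documentclass[prd,aps,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\BR}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{The CKM phase $\gamma$ from $B\to\pi\pi$, $\rho\pi$ and $\rho\rho$ decays\\ beyond factorizable SU(3) breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the CKM angle $\gamma$ from the time-dependent asymmetries of $B^0\to\pi^+\pi^-$, $\rho^\pm\pi^\mp$ and $\rho^+\rho^-$ and the rates of four strangeness-changing partner decays. The tree and penguin amplitudes of each channel are left free and are eliminated in closed form, so that no form factor or Wilson coefficient is needed. Non-factorizable SU(3) breaking and annihilation enter through one real number per channel, and we obtain the dependence on these numbers to all orders. With factorizable breaking alone we find $\gamma=(66.4\pm1.5)^\circ$, to be compared with $(69.8\pm2.1\pm0.9)^\circ$ from the global topological fit of Zhou and L\"u. Allowing further corrections of $20\%$ in the $\pi\pi$ and $\rho\pi$ channels and $50\%$ in $\rho\rho$, we obtain $\gamma=(68.1\pm1.7\pm1.3)^\circ$. To our knowledge this is the most precise determination from charmless decays.
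\end{abstract}
\maketitle

\section{Introduction}

In the standard model a single phase of the Cabibbo-Kobayashi-Maskawa (CKM) matrix governs CP violation in all $B$ decays. This can be checked by measuring the same angle of the unitarity triangle in decays with different dynamics. The angle $\beta$ is known to half a degree from $b\to c\bar cs$ transitions \cite{HFLAV}. The angle $\gamma$ is measured without penguin contamination in $B\to DK$ decays \cite{DK}, where the latest LHCb combination gives $(63.2^{+2.3}_{-2.2})^\circ$ \cite{LHCb}. Charmless decays involve loop amplitudes, so an equally precise value from them would be a useful test.

The cleanest charmless method is the isospin analysis \cite{GL,SQ}, which gives $\alpha=\pi-\beta-\gamma$. The 2025 average is $\alpha=(84.1^{+3.7}_{-3.0})^\circ$ \cite{HFLAV}. It was recently pointed out that the $\rho\pi$ part of this average contains a mismatch of sign conventions \cite{Zlebcik}. The corrected value is $(87.0^{+11.8}_{-4.7})^\circ$, corresponding to $\gamma=(70.4^{+4.7}_{-11.8})^\circ$. Flavor SU(3) supplies more information at the price of larger symmetry breaking. The U-spin method for $B^0\to\pi^+\pi^-$ and $B_s\to K^+K^-$ \cite{Fleischer} gives $\gamma=(65^{+11}_{-7})^\circ$ when $20\%$ breaking is allowed \cite{FJV}. Recent global fits of the hadronic amplitudes include the factorizable part of the breaking \cite{BRV,Fang}.

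The smallest error quoted from charmless decays that we know of is that of Zhou and L\"u \cite{ZL}. They fitted $\gamma$ and 14 hadronic parameters to 48 observables of $B\to PP$, $PV$ decays, where $P$ and $V$ are light pseudoscalar and vector mesons, and found $\gamma=(69.8\pm2.1\pm0.9)^\circ$. Their color-favored tree amplitude is fixed by factorization, and their error has no component for non-factorizable SU(3) breaking. They also leave out $VV$ modes and all measurements less than $3\sigma$ from zero. This removes the mixing-induced asymmetries of $B^0\to\rho^\pm\pi^\mp$ and $\rho^+\rho^-$, which are small because $\alpha$ is close to $90^\circ$ but are very sensitive to the weak phase.

We build on these two asymmetries and on that of $B^0\to\pi^+\pi^-$. Fixing a $b\to d$ penguin amplitude by a $b\to s$ rate is an old idea \cite{SW,Charles}. It was applied to $\rho\pi$ by Gronau and Zupan \cite{GZ}, whose work is the closest to ours, and to $\rho\rho$ by Beneke, Gronau, Rohrer and Spranger \cite{BGRS}. That the two $\rho\pi$ penguins have opposite signs and tend to cancel is also known \cite{Lipkin,BN}. The three asymmetries have been combined using penguin amplitudes calculated in QCD factorization, with an error of about $4^\circ$ \cite{Beneke}.

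Here we add three things. We give one closed equation for $\gamma$ that covers all three systems and retains the tree amplitude of the $b\to s$ partner. We show that its solution is monotonic in the corrections to the flavor relation, which gives their exact effect over a finite range. We then combine the three systems into a new value of $\gamma$. In the $\rho\pi$ system, which carries most of the weight, a correction common to the two charge modes cancels almost completely.

The equation for $\gamma$ is derived in Sec.~\ref{amp}. It is applied to the data in Sec.~\ref{num}, where the uncertainties are discussed. We conclude in Sec.~\ref{con}.

\section{Parameterization of decay amplitudes and the equation for $\gamma$}\label{amp}

We consider four channels: $B^0\to\pi^+\pi^-$, $\rho^+\pi^-$, $\rho^-\pi^+$ and longitudinally polarized $\rho^+\rho^-$. They are labeled $f=\pi\pi,+,-,\rho\rho$. By CKM unitarity, the amplitude of each channel and that of its CP conjugate are
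\begin{equation}\label{eq:A}
A=t\,e^{i\gamma}+p,\qquad \bar A=t\,e^{-i\gamma}+p .
\end{equation}
Here $t$ is the coefficient of $V_{ub}^*V_{ud}$ and $p$ that of $V_{cb}^*V_{cd}$, with the real CKM factors absorbed. They contain all topologies, and we treat them as arbitrary complex numbers, independent from channel to channel. We normalize the amplitudes to branching ratios and define
\begin{equation}
\BR=\tfrac12(|A|^2+|\bar A|^2),\qquad u=|A||\bar A|/\BR,\qquad 2\phi=\arg(A\bar A^*) .
\end{equation}
For $p=0$ one has $\phi=\gamma$.

For the two CP eigenstates, the time-dependent asymmetries $C$ and $S$ give $u=\sqrt{1-C^2}$ and $\sin\arg\xi=S/u$, where $\xi=e^{-2i\beta}\bar A/A$. The $\rho\pi$ system is described by a total branching ratio $\BR_{\rho\pi}$ and five parameters $\mathcal A$, $C$, $\Delta C$, $S$, $\Delta S$ \cite{GZ}. These fix the four moduli,
\begin{equation}
\begin{aligned}
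|A_\pm|^2&=\tfrac12\BR_{\rho\pi}(1\pm\mathcal A)(1+C\pm\Delta C),\\
|\bar A_\mp|^2&=\tfrac12\BR_{\rho\pi}(1\pm\mathcal A)(1-C\mp\Delta C),
\end{aligned}
\end{equation}
and the phases of $\xi_\pm=e^{-2i\beta}\bar A_\mp/A_\pm$, through
\begin{equation}
\sin\arg\xi_\pm=s_\pm\equiv\frac{S\pm\Delta S}{\sqrt{1-(C\pm\Delta C)^2}} .
\end{equation}
The phase of $\xi_+\xi_-$ is $-4\beta-2\phi_+-2\phi_-$, so the average of $\phi_+$ and $\phi_-$ is measured. We take every $\arg\xi$ on the branch closest to $\pi$. The measured phase $\bar\phi$ of each system is then
\begin{equation}\label{eq:phibar}
\begin{aligned}
\pi\pi,\ \rho\rho:&\quad \bar\phi\equiv\phi=\tfrac{\pi}{2}-\beta+\tfrac12\arcsin(S/u),\\
\rho\pi:&\quad \bar\phi\equiv\tfrac12(\phi_++\phi_-)=\tfrac{\pi}{2}-\beta+\tfrac14(\arcsin s_++\arcsin s_-).
\end{aligned}
\end{equation}

Each channel has a neutral partner, in which the $\bar d$ quark from the weak vertex is replaced by $\bar s$. In the order given above these are $B^0\to K^+\pi^-$, $K^{*+}\pi^-$, $K^+\rho^-$ and $K^{*+}\rho^-$. The recoiling meson is unchanged, so the transition form factor is common to a channel and its partner. With factorizable breaking only, and without exchange and penguin annihilation, the partner amplitude would be
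\begin{equation}\label{eq:image}
A'_0=\frac{\kappa}{\bar\lambda}\left(\ell\,t\,e^{i\gamma}-p\right),\qquad
\bar\lambda=\left|\frac{V_{us}}{V_{ud}}\right|,\qquad \ell=\bar\lambda^2 .
\end{equation}
The factor $\kappa$ is $f_K/f_\pi$ for $f=\pi\pi,-$ and $f_{K^*}/f_\rho$ for $f=+,\rho\rho$. The up-quark penguin and the color-suppressed electroweak penguin appear in the same way in both decays and are not neglected. One may instead use the charged partners $B^+\to K^0\pi^+$, $K^{*0}\pi^+$, $K^0\rho^+$ and $K^{*0}\rho^+$. They are nearly pure penguin decays and correspond to $\ell=0$, with those two contributions now counted as corrections.

We do not assume Eq.~(\ref{eq:image}) to hold. Let $\BR'$ be the measured CP-averaged branching ratio of the partner, divided by $\tau_{B^+}/\tau_{B^0}$ for a charged partner. Let $\BR'_0$ be the value given by Eq.~(\ref{eq:image}). We \emph{define} a real number $\eps$ for each channel by
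\begin{equation}\label{eq:eps}
\BR'_0=e^{2\eps}\,\BR' ,\qquad\text{and set}\qquad
r=e^{2\eps}\,\frac{\bar\lambda^2\BR'}{\kappa^2\BR}.
\end{equation}
All departures from Eq.~(\ref{eq:image}) enter only through $\eps$. They include non-factorizable breaking in moduli and strong phases, annihilation, and small kinematic factors. Since $e^{\eps}$ is the ratio of the norms of the vectors $(A'_0,\bar A'_0)$ and $(A',\bar A')$, the triangle inequality bounds $|e^\eps-1|$ by the norm of their difference divided by the norm of the second. This holds for any strong or weak phase of the difference.

We now eliminate $t$ and $p$. From Eq.~(\ref{eq:A}),
\begin{equation}\label{eq:inv}
2it\sin\gamma=A-\bar A,\qquad 2ip\sin\gamma=\bar Ae^{i\gamma}-Ae^{-i\gamma},
\end{equation}
and therefore
\begin{equation}\label{eq:tp}
|t|^2=\BR\,\frac{1-u\cos2\phi}{2\sin^2\gamma},\qquad
|p|^2=\BR\,\frac{1-u\cos2(\gamma-\phi)}{2\sin^2\gamma}.
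\end{equation}
With $x=\mathrm{Re}(tp^*)\cos\gamma$, the two CP-averaged rates are
\begin{equation}
\BR=|t|^2+|p|^2+2x,\qquad r\BR=\ell^2|t|^2+|p|^2-2\ell x .
\end{equation}
The interference term drops out of the combination
\begin{equation}\label{eq:sum}
(r+\ell)\,\BR=(1+\ell)\left(|p|^2+\ell|t|^2\right).
\end{equation}
Introduce
\begin{equation}
\mu=\frac{\ell}{1+\ell},\qquad w=4\mu(1-\mu)\sin^2\gamma,\qquad v=2(1-\mu)^2\,r\sin^2\gamma ,
\end{equation}
so that $\mu=|V_{us}|^2$ for a neutral partner and $\mu=0$ for a charged one. Inserting Eq.~(\ref{eq:tp}) into Eq.~(\ref{eq:sum}) gives
\begin{equation}
\tfrac12w+v=1-u\,\mathrm{Re}\left\{e^{-2i\phi}\left[\mu+(1-\mu)e^{2i\gamma}\right]\right\}.
\end{equation}
The square bracket equals $\sqrt{1-w}\,e^{2i\chi}$, with
\begin{equation}\label{eq:chi}
\chi=\gamma-\frac12\arctan\frac{\mu\sin2\gamma}{1-2\mu\sin^2\gamma}.
\end{equation}
Hence $\phi=\chi-\sigma D$, where $\sigma=\pm1$ and $0\le D\le\pi/2$ is given by
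\begin{equation}\label{eq:D}
\cos2D=\frac{1-w/2-v}{u\sqrt{1-w}} .
\end{equation}
For $\mu=0$ this is the relation used in Refs.~\cite{GZ,BGRS}. For small $p/t$, $\sigma$ is the sign of $\mathrm{Re}(p/t)-\mu\cos\gamma$. Each of the three systems thus gives one equation,
\begin{equation}\label{eq:master}
F(\gamma)\equiv\chi(\gamma)-\sum_f c_f\,\sigma_f\,D_f(\gamma)=\bar\phi .
\end{equation}
For $\pi\pi$ and $\rho\rho$ the sum has one term with $c_f=1$. For $\rho\pi$ it has two terms with $c_\pm=1/2$.

Equation~(\ref{eq:master}) involves no expansion in $p/t$ or in $\eps$. It also contains all the information on $\gamma$ in these observables. Given a solution, take amplitudes with the measured moduli and with $\phi_f=\chi-\sigma_fD_f$. For $\rho\pi$, choose the relative phase of the two channels to reproduce $\arg\xi_+$. Then $\arg\xi_-$ is reproduced because of Eq.~(\ref{eq:phibar}). Equation~(\ref{eq:inv}) defines $t$ and $p$, and the steps above, read backwards, reproduce the partner rates.

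To control the corrections we differentiate Eqs.~(\ref{eq:chi}) and (\ref{eq:D}). With a prime on $\chi$, $D$ or $F$ denoting $\partial/\partial\gamma$,
\begin{align}
m\equiv\frac{\partial D}{\partial\eps}&=\frac{v}{u\sqrt{1-w}\,\sin2D}=\tan D+\frac{a-1}{\sin2D},\qquad a=\frac{1-w/2}{u\sqrt{1-w}},\label{eq:m}\\
D'&=\frac{m\cot\gamma}{1-w}\left[1-\frac w2-\frac{w^2}{4v}\right],\qquad
\chi'=\frac{(1-\mu)(1-2\mu\sin^2\gamma)}{1-w}.\label{eq:Dp}
\end{align}
It follows that
\begin{equation}\label{eq:sens}
\frac{\partial\gamma}{\partial\eps_f}=\frac{c_f\sigma_fm_f}{F'},\qquad
\frac{\partial\gamma}{\partial\beta}=-\frac1{F'} .
\end{equation}
We have $m>0$ for $0<D<\pi/2$. In any region where $F'>0$, the solution is therefore unique and monotonic in each $\eps_f$. Its range for $|\eps_f|\le\eta_f$ is exactly the interval between the solutions at $\eps_f=-\sigma_f\eta_f$ and $\eps_f=+\sigma_f\eta_f$. We verify the condition $F'>0$ below.

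\section{Numerical Results}\label{num}

The measured inputs are listed in Table~\ref{tab:in}. We also use $\beta=(22.6\pm0.5)^\circ$ \cite{HFLAV}, $|V_{us}|=0.225$ and $\tau_{B^+}/\tau_{B^0}=1.076$. The decay constants of Ref.~\cite{ZL} give $f_K/f_\pi=1.195$ and $f_{K^*}/f_\rho=1.03\pm0.07$. We use the neutral partner except for $\rho\rho$, where the charged partner is much better measured. The other four partners are kept for checks. No fit is needed, since all numbers below follow from direct evaluation of the formulas in Sec.~\ref{amp}.

\begin{table}
\caption{Branching ratios in units of $10^{-6}$ and longitudinal fractions $f_L$ \cite{PDG}, and time-dependent parameters \cite{HFLAV}. For $VV$ modes the product $f_L\BR$ is used.}\label{tab:in}
\begin{center}\footnotesize
\begin{tabular}{lccc}
\hline\hline
Channel & $\BR$ & Neutral partner & Charged partner\\ \hline
$\pi^+\pi^-$ & $5.37\pm0.20$ & $20.0\pm0.4$ & $23.9\pm0.6$\\
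$\rho^+\pi^-$ & $23.0\pm2.3$ & $7.5\pm0.4$ & $10.1\pm0.8$\\
$\rho^-\pi^+$ & (sum of both) & $7.0\pm0.9$ & $7.3\pm1.1$\\
$\rho^+\rho^-$ & $27.7\pm1.9$ & $10.3\pm2.6$ & $9.2\pm1.5$\\
\quad $f_L$ & $0.99\pm0.02$ & $0.38\pm0.13$ & $0.48\pm0.08$\\ \hline
$\pi\pi$ & $S=-0.666\pm0.029$ & $C=-0.311\pm0.030$ & correlation $0.29$\\
$\rho\pi$ & $S=0.06\pm0.07$ & $C=-0.03\pm0.06$ & $\mathcal A=-0.11\pm0.03$\\
 & $\Delta S=0.01\pm0.08$ & $\Delta C=0.27\pm0.06$ & \\
$\rho\rho$ & $S=-0.18\pm0.11$ & $C=-0.01\pm0.08$ & \\
\hline\hline
\end{tabular}
\end{center}
\end{table}

Some discrete choices must be made first. We look for $\gamma$ between $55^\circ$ and $80^\circ$. The branch of $\arg\xi_\pm$ in Eq.~(\ref{eq:phibar}) assumes a small relative phase between the two color-favored tree amplitudes \cite{GZ,BN}. For the penguin signs we take
\begin{equation}\label{eq:signs}
\sigma_{\pi\pi}=\sigma_+=\sigma_{\rho\rho}=+1,\qquad \sigma_-=-1 ,
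\end{equation}
as predicted by QCD factorization \cite{BN,BGRS}.

These signs can be tested with data. As in Ref.~\cite{FM}, we compare the charged and neutral partners. Treating the former as a pure penguin, the ratio of their rates is
\begin{equation}
Q=\frac{|p|^2}{r\BR}=\frac{1-u\cos2(\gamma-\chi+\sigma D)}{2r\sin^2\gamma},
\end{equation}
where $r$, $\chi$ and $D$ refer to the neutral partner. At $\gamma=68^\circ$ and $\eps=0$ we find
\begin{center}
\begin{tabular}{lcccc}
 & $\pi\pi$ & $+$ & $-$ & $\rho\rho$\\ \hline
$Q$ for $\sigma=+1$ & $1.06$ & $1.12$ & $1.14$ & $1.11$\\
$Q$ for $\sigma=-1$ & $0.88$ & $0.70$ & $0.71$ & $0.32$\\
measured & ~$1.11\pm0.04$~ & ~$1.25\pm0.12$~ & ~$0.97\pm0.19$~ & ~$1.05\pm0.5$~
\end{tabular}
\end{center}
This clearly favors $\sigma_{\pi\pi}=\sigma_+=+1$. It weakly favors $\sigma_{\rho\rho}=+1$ and does not decide $\sigma_-$.

For $\sigma_-$ we use Lipkin's argument \cite{Lipkin}. The penguin amplitude of $B^0\to K^{*0}\eta_8$ is $(p'_+-2p'_-)/\sqrt6$, where $p'_\pm$ are the $b\to s$ penguins. The charged partners give $|p'_+|=3.06$ and $|p'_-|=2.60$ in units of $10^{-3}$. The amplitude is then $0.9$ for equal signs and $3.4$ for opposite signs. The branching ratios of $K^{*0}\eta$ and $K^{*0}\eta'$ are $15.9\times10^{-6}$ and $2.8\times10^{-6}$ \cite{PDG}. For a mixing angle of up to $20^\circ$ they require an amplitude above $3.1$, which selects opposite signs.

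We treat these discrete choices as inputs and assign no error to them. Reversing $\sigma_{\rho\rho}$ would lower the final result by $2.1^\circ$. Reversing $\sigma_-$ would move the $\rho\pi$ value to $78^\circ$, about $3\sigma$ from the other two systems.

The solutions of Eq.~(\ref{eq:master}) at $\eps_f=0$ are shown in Table~\ref{tab:sol}, with the intermediate quantities needed to check them. Experimental errors are propagated linearly. The exception is $C_{\rho\rho}$, which enters quadratically and for which we take the larger of the two $1\sigma$ shifts. We include the $S$--$C$ correlation in $\pi\pi$ and the common dependence on $\beta$, and neglect other correlations.

\begin{table}
\caption{Solutions of Eq.~(\ref{eq:master}) at $\eps_f=0$, their errors excluding that of $\beta$, and their dependence on the corrections. Angles, errors and $m$ are in degrees.}\label{tab:sol}
\begin{center}\footnotesize
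\begin{tabular}{lccc}
\hline\hline
 & $\pi\pi$ & $\rho\pi$ $(+,-)$ & $\rho\rho$\\ \hline
$\mu$ & $0.0506$ & $0.0506$ & $0$\\
$\BR\times10^6$ & $5.37$ & $14.64,\ 8.36$ & $27.4$\\
$u$ & $0.9504$ & $0.9911,\ 0.9976$ & $0.99995$\\
$r$ & $0.1391$ & $0.02574,\ 0.03128$ & $0.00752$\\
$\bar\phi$ & $45.16$ & $69.18$ & $62.21$\\
$\gamma-\chi$ & $1.26$ & $1.05$ & $0$\\
$\sigma D$ & $17.16$ & $7.23,\ -8.88$ & $4.56$\\
$m$ & $23.4$ & $10.32,\ 10.20$ & $4.59$\\
$F'$ & $0.817$ & $1.041$ & $0.966$\\ \hline
$\gamma$ & $63.58$ & $69.41$ & $66.78$\\
error from $S$ & $1.50$ & $2.01$ & $3.32$\\
error from other asymmetries & $0.89$ & $0.69$ & $0.83$\\
error from rates and $\kappa$ & $0.60$ & $0.49$ & $0.67$\\
total experimental error & $2.04$ & $2.18$ & $3.49$\\ \hline
$\partial\gamma/\partial\eps_f$ & $28.6$ & $4.96,\ -4.90$ & $4.75$\\
theoretical error & $5.72$ & $1.39$ & $2.38$\\
exact range for $|\eps_f|\le\eta_f$ & ~$[58.3,69.9]$~ & ~$[67.4,71.4]$~ & ~$[64.9,69.9]$~\\
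\hline\hline
\end{tabular}
\end{center}
\end{table}

The $\eps_f$ cannot at present be calculated reliably, so their size is an assumption. We adopt
\begin{equation}\label{eq:eta}
\eta_{\pi\pi}=\eta_+=\eta_-=0.2,\qquad \eta_{\rho\rho}=0.5 ,
\end{equation}
on top of the factorizable correction $\kappa$. The first value is the allowance made in Ref.~\cite{FJV}. It is supported by $B_s\to K^+K^-$, which differs from $B^0\to K^+\pi^-$ only by the spectator quark and by annihilation. The measured rates \cite{PDG} show that these two amplitudes differ by less than $20\%$, even without a form factor correction. The larger value for $\rho\rho$ reflects the strong U-spin violation seen in $B_{d,s}\to K^{*0}\bar K^{*0}$ \cite{VV}.

We can now verify that $F'>0$ for $55^\circ\le\gamma\le80^\circ$ and $|\eps_f|\le\eta_f$. In this region $\chi'\ge1$ and $w\le0.187$. The square bracket in Eq.~(\ref{eq:Dp}) equals one for $\mu=0$. For a neutral partner it lies between zero and one if $r\ge\bar\lambda^2w/(2-w)$. The right side is below $0.006$, while $r>0.017$, so this holds. Each $D_f$ therefore increases with both $\gamma$ and $\eps_f$, and $a$ increases with $\gamma$. Evaluating them at the corners of the region gives
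\begin{center}
\begin{tabular}{lcccc}
 & $\pi\pi$ & $+$ & $-$ & $\rho\rho$\\ \hline
range of $D$ & ~$10.9^\circ$--$25.4^\circ$~ & ~$4.2^\circ$--$10.1^\circ$~ & ~$6.0^\circ$--$11.8^\circ$~ & ~$2.4^\circ$--$8.1^\circ$~\\
bound on $a-1$ & $0.058$ & $0.015$ & $0.008$ & $0.0001$
\end{tabular}
\end{center}
By Eq.~(\ref{eq:m}), $m<0.64$ rad in every channel. Also $\cot\gamma/(1-w)<0.87$, and the $c_f$ of each system add up to one. Hence $F'>1-0.87\times0.64>0.4$.

The corner solutions in the last row of Table~\ref{tab:sol} are thus the exact limits for the central values of the data. They show that the response to the $\eps_f$ is close to linear. The $\rho\pi$ system is especially stable, because its two sensitivities are nearly equal and opposite. A common shift $\eps_+=\eps_-=\pm0.2$ changes its solution by less than $0.1^\circ$, so in practice only $\eps_+-\eps_-$ matters.

To combine the three systems, we take the $\eps_f$ to be independent, with zero mean and standard deviations $k\eta_f$. Each system is weighted by the inverse of its total variance, and the error of $\beta$ is added afterwards. Table~\ref{tab:comb} gives the results for several values of $k$.

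\begin{table}
\caption{Combined value of $\gamma$ for corrections of size $k\eta_f$, in the linear approximation. The experimental error includes that of $\beta$. The last column is the chi-square of the three values for two degrees of freedom.}\label{tab:comb}
\begin{center}
\begin{tabular}{ccccccc}
\hline\hline
$k$ & ~Weights $(\pi\pi,\rho\pi,\rho\rho)$~ & $\gamma$ & Exp. & Theory & ~Total~ & Chi-square\\ \hline
$0$ & $0.450,\ 0.396,\ 0.154$ & ~$66.4^\circ$~ & $1.5^\circ$ & -- & $1.5^\circ$ & $3.8$\\
$0.5$ & $0.234,\ 0.553,\ 0.213$ & $67.5^\circ$ & $1.6^\circ$ & $0.8^\circ$ & $1.8^\circ$ & $2.0$\\
$1$ & $0.116,\ 0.642,\ 0.241$ & $68.1^\circ$ & $1.7^\circ$ & $1.3^\circ$ & $2.1^\circ$ & $0.9$\\
$2$ & $0.064,\ 0.688,\ 0.248$ & $68.4^\circ$ & $1.8^\circ$ & $2.4^\circ$ & $3.0^\circ$ & $0.3$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

The row $k=0$ admits factorizable breaking only, and is the one to compare with Ref.~\cite{ZL}. The total error falls from $2.3^\circ$ to $1.5^\circ$, although $t$ and $p$ are free in every channel. The $\rho\pi$ and $\rho\rho$ asymmetries account for much of this gain, and newer $\pi\pi$ data also contribute. We regard $k=1$ as more realistic and quote as our result
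\begin{equation}\label{eq:final}
\gamma=(68.1\pm1.7\pm1.3)^\circ ,
\end{equation}
where the first error is experimental and the second is due to the $\eps_f$.

Other assumptions about the corrections can be applied through
\begin{equation}\label{eq:lin}
\gamma\simeq68.1^\circ+3.3^\circ\eps_{\pi\pi}+3.2^\circ\eps_+-3.1^\circ\eps_-+1.1^\circ\eps_{\rho\rho}-1.01\,(\beta-22.6^\circ).
\end{equation}
A correction of $0.2$ common to all four channels shifts $\gamma$ by $0.9^\circ$. If Eq.~(\ref{eq:eta}) is read as a set of hard limits, with arbitrary correlations, the central value stays between $65.8^\circ$ and $70.9^\circ$ to all orders in the $\eps_f$.

As a check we replace every partner by the one not used above. This changes both the input rates and the treatment of the up-quark and electroweak penguins. The three solutions become $64.1^\circ$, $69.1^\circ$ and $67.0^\circ$, and their average moves by about $0.1^\circ$. A Belle II analysis of $B^0\to K^+\pi^-\pi^0$ that has just appeared \cite{BelleII} is not included in our inputs. By Eq.~(\ref{eq:lin}), a $10\%$ change in the $K^{*+}\pi^-$ or $K^+\rho^-$ rate moves $\gamma$ by $0.16^\circ$.

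Equation~(\ref{eq:final}) agrees with Ref.~\cite{ZL} and lies $1.6\sigma$ above the LHCb value \cite{LHCb}. Its total error of $2.1^\circ$ is only slightly below the errors of those two results, and it would exceed them for $k\gtrsim1.2$. The advance over Ref.~\cite{ZL} is that this error covers non-factorizable effects that were set to zero there. Among charmless determinations that allow for such effects or avoid them, the improvement is large. Even for $k=2$, our error is less than half the half-width of the U-spin interval \cite{FJV} or of the corrected isospin interval \cite{Zlebcik}.

\section{Conclusion}\label{con}

The time-dependent asymmetries of $B^0\to\pi^+\pi^-$, $\rho^\pm\pi^\mp$ and $\rho^+\rho^-$, together with one $b\to s$ rate per channel, determine $\gamma$ through the closed equation (\ref{eq:master}). It holds for arbitrary tree and penguin amplitudes and requires no form factors, Wilson coefficients, $|V_{ub}|$ or $|V_{cb}|$. All corrections to the flavor relations are contained in four real numbers, on which $\gamma$ depends monotonically.

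With factorizable SU(3) breaking we find $\gamma=(66.4\pm1.5)^\circ$. With a further allowance of $20\%$ in $\pi\pi$ and $\rho\pi$ and $50\%$ in $\rho\rho$, we find $\gamma=(68.1\pm1.7\pm1.3)^\circ$. Unlike the determination from $B\to DK$, this result depends on hadronic assumptions, namely the size of that allowance and the discrete choices stated in Sec.~\ref{num}. The largest single uncertainty comes from the mixing-induced asymmetry of $B^0\to\rho^\pm\pi^\mp$, so a new measurement of it would improve the result directly.

\end{document}
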